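# The universal extended moduli space of topological D-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the extended moduli space of a finite topological D-brane system in the limit of large Chan–Paton multiplicities. It is a formal affine superspace whose coordinates are determined by two operators on cyclic cohomology, and it is finite-dimensional whenever the Hochschild homology of the system is. We also determine Lazaroiu's algebra of noncommutative invariants for the full group of autoequivalences.

## 1. Introduction

A stack of topological D-branes is deformed by giving matrix values to its boundary couplings. The resulting moduli space changes with the size of the matrices, although the disk amplitudes do not. One therefore looks for a single object which describes all multiplicities at once.

Lazaroiu [1, 2] proposed such an object. He encoded the amplitudes in a potential $W$ on a noncommutative symplectic space [3] with coordinate ring $A$. He then defined the extended moduli space $\mathcal M$ by the ring $(A/J)^{\mathcal G}$, where $J$ is the critical ideal of $W$ and $\mathcal G$ is the group of unital cyclic autoequivalences. This ring was found only in low-dimensional examples. The matrix points of $\mathcal M$ were asserted to give the commutative extended moduli spaces.

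We first compute $\mathcal M$. If at least three boundary operators start on each brane, it consists of one formal line per brane, whatever the potential (Theorem 1). It therefore cannot play the universal role. The correct object is built from gauge-invariant *necklaces* in $A/J$. We compute their space $\mathcal C$ for every system (Theorem 2), and prove that it freely generates the ring of functions on the commutative extended moduli spaces at large multiplicity (Theorem 3). In a theory with ghost number, $\mathcal C$ is dual to Hochschild homology away from ghost number zero (Theorem 4). Even without ghost number, $\mathcal C$ is finite-dimensional whenever Hochschild homology is (Theorem 5). For any generating set of B-branes on the quintic, the universal moduli space has dimension $205|4$.

The closest earlier results are the Loday–Quillen–Tsygan theorem [4] and its versions in [5, 6, 7]. In our setting, these compute the large multiplicity *BRST cohomology*, which is free on cyclic cohomology. We compute instead the invariant functions on the space of solutions. Grigoriev, Semikhatov and Tipunin [8] related the two notions under regularity assumptions which include smoothness of that space. Here it is singular and the two answers differ. For the quintic, the first has infinitely many generators.

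We work formally around a vacuum. Thus the tadpole $r_0$ vanishes, but neither the products $r_n$ nor the components of an autoequivalence are required to terminate. We make no claim about the smaller group of polynomial automorphisms, for which the problem of wild automorphisms raised in [1] remains.

## 2. The critical locus of a finite topological D-brane system

Let $R=\oplus_u\mathbb C\epsilon_u$, where $u$ runs over the branes. Let $E$ be the total boundary space, a finite-dimensional $R$-superbimodule carrying a strictly unital $A_\infty$ structure with units $\lambda_u$. Put $V=E[1]^{\rm v}$, and let $A=\prod_nV^{\otimes_Rn}$ be the completed path algebra. Its ideal of words of positive length is denoted by $\mathfrak m$.

All our spaces are products of finite-dimensional ones and all maps are continuous. Hence images are closed, and closed subspaces have closed complements. Commutators are graded. For an $R$-algebra $X$, we write $X^R=\oplus_u\epsilon_uX\epsilon_u$ and $X_\natural=X/[X,X]$, with projection $\operatorname{Tr}$. A bar denotes the part without constant term. We often use $\operatorname{Tr}(x[y,z])=\operatorname{Tr}([x,y]z)$.

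The products are dual to an odd derivation $Q$ of $A$ with $Q^2=0$ and $Q\mathfrak m\subset\mathfrak m$. Let $J$ be the closed ideal generated by $QV$, and put $B=A/J$. In the cyclic case $Q$ is the Hamiltonian derivation of $W$, so $J$ is the critical ideal. Cyclicity will be used only for Theorem 1.

Let $V_0\subset V$ be the annihilator of the units, and let $F\subset A$ be the closed subalgebra generated by $R$ and $V_0$. Choose odd coordinates $\sigma_u$ dual to the $\lambda_u$, and put $\sigma=\sum\sigma_u$. With a suitable sign for $\sigma$, unitality says that
$$Qa=qa+[\sigma,a]\quad(a\in F),\qquad Q\sigma=\sigma^2+c. \tag{1}$$
Here $q$ is an odd derivation of $F$ with image in $\mathfrak m$, and $c=\sum c_u\in F^R\cap\mathfrak m$ is even. The equation $Q^2=0$ becomes
$$q^2=-[c,\cdot\,],\qquad qc=0.$$
The relations defining $B$ are
$$[\sigma,a]=-qa,\qquad \sigma^2=-c. \tag{2}$$
Thus $B$ is the algebra which Positselski attaches to a curved differential algebra [9], and the following normal form is his.

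**Lemma 1.** *Each element of $B$ is uniquely $a+\sigma\beta$ with $a,\beta\in F$.*

*Proof.* By (2), $F+\sigma F$ is a closed subalgebra containing the generators, so it equals $B$. The assignments
$$a\mapsto\begin{pmatrix}a&(-1)^{|a|}qa\\0&(-1)^{|a|}a\end{pmatrix},\qquad \sigma\mapsto\begin{pmatrix}0&-c\\1&0\end{pmatrix}$$
respect products in $F$ and satisfy (2). They are continuous, since a product of two letters has entries in $\mathfrak m$. The first column of the image of $a+\sigma\beta$ is $(a,\beta)$. ∎

## 3. The algebra of invariants

The boundary metric $\omega$, viewed as a tensor, is a quadratic element $\mu=\sum\mu_u$ of $A^R$. It is the noncommutative moment map of [10]. The coefficient matrix of $\mu_u$ is invertible, of size $\dim\epsilon_uE$. Cyclicity of the products means $Q\mu=0$. The group $\mathcal G$ consists of the even $R$-algebra automorphisms $\phi$ of $A$ with
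$$\phi Q=Q\phi,\qquad \phi\mu=\mu,\qquad \phi F\subset F,\qquad \phi\sigma-\sigma\in F.$$
The second condition says that $\phi$ is symplectic, and the last two say that it is unital.

Let $\partial:\mathfrak m\to A$ delete an initial letter $\sigma_u$ and kill words starting with a letter of $V_0$. Put $\rho_u=\partial\mu_u$. Up to sign, this is the linear coordinate $\omega(\lambda_u,\cdot)$.

**Theorem 1.** *If $\dim\epsilon_uE\ge3$ for all $u$, then $(A/J)^{\mathcal G}=\oplus_u\mathbb C[[\rho_u]]$.*

*Proof.* Each $\phi\in\mathcal G$ commutes with $\partial$ and fixes $\mu_u$, so it fixes $\rho_u$. This gives one inclusion.

Equation (1) gives $Q\partial+\partial Q=1$ on $\mathfrak m$, so $Q\rho_u=\mu_u$. When $\omega(\lambda_u,\lambda_u)\neq0$, we choose $\sigma_u$ proportional to $\rho_u$. For each $u$ we now construct a derivation $\xi$ of $A$ and a quadratic element $p\in\epsilon_uF\epsilon_u$.

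(a) Suppose $\omega(\lambda_u,\lambda_u)=0$. Then $\rho=\rho_u$ lies in $V_0$, and we take it as one of the letters. We have $\mu_u=[\sigma,\rho]+q\rho$. Deleting the rows and columns labelled $\sigma_u,\rho$ from the matrix of $\mu_u$ leaves a nonempty invertible matrix. Hence the quadratic element $q\rho$ contains a word $xy$, with $x,y\ne\rho$, whose coefficient $\kappa$ is nonzero.

Put $p=\rho^2$. Let $\theta$ be the odd derivation sending $\sigma_u$ to $p$ and the other letters to zero. Then $\theta\mu=[p,\rho]=0$. So $\xi=[Q,\theta]$ kills $\mu$ and commutes with $Q$. By (1), $\xi a=[p,a]$ for $a\in F$, and $\xi\sigma=qp$.

(b) Suppose $\omega(\lambda_u,\lambda_u)\ne0$. Then $\mu_u$ is proportional to $\sigma_u^2+c_u$, so $p=c_u$ is quadratic of rank at least two. Define $\xi a=[p,a]$ for $a\in F$ and $\xi\sigma=0$. This derivation kills $\mu$. It commutes with $Q$ because $qp=0$.

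In both cases $\xi$ raises length, preserves $F$ and sends $\sigma$ into $F$. Hence $e^{\tau\xi}\in\mathcal G$ for all $\tau\in\mathbb C$. By (2), $\xi$ acts on $B$ as $[p,\cdot\,]$. Thus every invariant $f=a+\sigma\beta$ commutes with $p$. By Lemma 1, this means
$$[p,\beta]=0,\qquad [p,a]+(qp)\beta=0. \tag{3}$$
We may assume $f\in\epsilon_uB\epsilon_w$. If $w\ne u$, then (3) reads $p\beta=0$ and $pa+(qp)\beta=0$, so $f=0$. Let $w=u$.

The centralizer of $p$ in $\epsilon_uF\epsilon_u$ is graded by length. Suppose $pg=gp$, where $g$ has length at least two. Contracting the last two letters with a form equal to one on $p$ gives $g=pg'$, and $g'$ again commutes with $p$. If $g\neq 0$ has length one, $pg=gp$ forces $p$ to be proportional to $g^2$. The centralizer is therefore $\mathbb C[[\rho]]$ in case (a) and $\mathbb C[[c_u]]$ in case (b).

In case (b) we obtain $f\in\mathbb C[[c_u]]+\sigma_u\mathbb C[[c_u]]=\mathbb C[[\rho_u]]$.

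In case (a), $\beta=\beta(\rho)$. Project the second equation of (3) onto the words $\rho^ixy\rho^j$, written as commuting monomials $z_1^iz_2^j$. If $a_0$ is the projection of $a$, this gives
$$(z_1^2-z_2^2)\,a_0+\kappa\,(z_2\pm z_1)\,\beta(z_2)=0.$$
Setting $z_1=\pm z_2$ shows that $\beta=0$. Hence $f=a\in\mathbb C[[\rho]]$. ∎

This resembles the description of the center of the necklace Lie algebra by powers of the moment map [10].

## 4. Encoding gauge invariance

In Kontsevich's geometry, functions are necklaces rather than elements of the coordinate ring. We therefore look for invariants in $B_\natural$.

For each letter $v$, introduce a letter $\delta v$ of the same parity, and extend $\delta$ as an even derivation. Let $\Omega_B$ be the space of necklaces $\sum\operatorname{Tr}(f_v\,\delta v)$, with $f_v\in B$ and $v$ running over a basis of $V$. Since $QJ\subset J^2$, there is a map
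$$D:B_\natural\to\Omega_B,\qquad D\operatorname{Tr}f=\operatorname{Tr}\delta(Qf).$$
We define $\mathcal C$ to be its kernel on $\overline B_\natural$. In the cyclic case, $\mathcal C$ consists of the necklaces $f$ such that all cyclic derivatives of $\{W,f\}$ lie in $J$.

Let $\Omega\subset\Omega_B$ be the space of necklaces $\sum\operatorname{Tr}(a_v\,\delta v)$ with $a_v\in F$ and $v\in V_0$. Put $b\operatorname{Tr}(a\,\delta a')=[a,a']$. As in [3, 11], the sequence
$$0\to\overline F_\natural\xrightarrow{\ \delta\ }\Omega\xrightarrow{\ b\ }F^R\xrightarrow{\operatorname{Tr}}F_\natural\to0 \tag{4}$$
is exact. Indeed, on words of length $n$, $\delta$ is the sum of the $n$ signed rotations, and $b$ is the identity minus one rotation.

Define odd derivations $L$ and $\iota$ by
$$Lv=qv,\qquad L\delta v=\delta qv,\qquad \iota v=0,\qquad \iota\delta v=qv.$$
They induce maps $L:\Omega\to\Omega$ and $\iota:\Omega\to F_\natural$. We have $bL=qb$, $L\delta=\delta q$, $\iota\delta=q$, and
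$$L^2\alpha=\operatorname{Tr}(b\alpha\,\delta c),\qquad (q\iota+\iota L)\alpha=2\operatorname{Tr}(c\,b\alpha). \tag{5}$$
To check (5), note that $L^2+[c,\cdot\,]$ and $[L,\iota]$ are derivations which kill $F$. They send $\delta v$ to $-[\delta c,v]$ and $-2[c,v]$ respectively. Now use $\operatorname{Tr}(a[g,v])=-\operatorname{Tr}([a,v]g)$ for even $g$.

Let $H=R\oplus\overline H$ be the cohomology of $(F_\natural,q)$. The space $\overline H$ is the reduced cyclic cohomology of $E$. Represent a class in $H$ by $\beta\in F^R$. By (4), there is $\alpha\in\Omega$ with $q\beta=b\alpha$. Then $b(L\alpha-\operatorname{Tr}\beta\delta c)=q^2\beta-[\beta,c]=0$. So we can define $s,t\in\overline F_\natural$ by
$$q\beta=b\alpha,\qquad \delta s=L\alpha-\operatorname{Tr}(\beta\,\delta c),\qquad t=2\operatorname{Tr}(c\beta)-\iota\alpha. \tag{6}$$

**Lemma 2.** *The formulas $S[\beta]=[s]$ and $K[\beta]=[t]$ define even linear maps $H\to\overline H$.*

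*Proof.* By (5), $\delta qs=L^2\alpha-\operatorname{Tr}(q\beta\,\delta c)=0$, so $qs=0$. Likewise $qt=\iota L\alpha=qs=0$. By (4), any change of choices is a combination of the following three.

| Change of $(\beta,\alpha)$ | Change of $(s,t)$ |
|---|---|
| $(0,\ \delta g)$ | $(qg,\ -qg)$ |
| $(b\eta,\ L\eta)$ | $(0,\ q\iota\eta)$ |
| $(q\gamma,\ \operatorname{Tr}\gamma\,\delta c)$ | $(0,\ 2q\operatorname{Tr}c\gamma)$ |

All entries on the right are exact. ∎

**Theorem 2.** *For every system there is an exact sequence*
$$0\to\overline H/KH\to\mathcal C\to\ker(K+S)\to0.$$
*The first map is induced by $F\subset B$. The second is odd and sends $\operatorname{Tr}(a+\sigma\beta)$ to $[\beta]$.*

*Proof.* The space $[B,B]$ is spanned by commutators with $R$, $V_0$ and $\sigma$. Compute $[\sigma,a]$, $[\sigma a,v]$ and $[\sigma,\sigma\gamma]$ using (2). By Lemma 1, $B_\natural$ is then the quotient of $F_\natural\oplus\sigma F^R$ by the elements
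$$qg,\qquad \sigma\,b\alpha-\iota\alpha,\qquad \sigma\,q\gamma-2\operatorname{Tr}(c\gamma),$$
where $g\in F_\natural$, $\alpha\in\Omega$ and $\gamma\in F^R$. This has two consequences.

(i) The map $\operatorname{Tr}(a+\sigma\beta)\mapsto\operatorname{Tr}\beta$ identifies the cokernel of $F_\natural\to B_\natural$ with $F_\natural/qF_\natural$.

(ii) The kernel of $F_\natural\to B_\natural$ consists of the elements $qg+2\operatorname{Tr}(c\gamma)-\iota\alpha$ with $q\gamma=b\alpha$. These are exactly the cocycles whose classes lie in $KH$.

Now let $f=\operatorname{Tr}(a+\sigma\beta)$, with $\beta\in F^R$. In $A_\natural$, equation (1) gives
$$Qf=\operatorname{Tr}(qa+c\beta-\sigma^2\beta-\sigma\,q\beta).$$
Apply $\delta$ and then impose (2). The terms containing $\delta\sigma$ add up to $-\operatorname{Tr}\delta\sigma([\sigma,\beta]+q\beta)=0$. What remains is
$$Df=\delta\operatorname{Tr}(qa+2c\beta)-\operatorname{Tr}(\beta\,\delta c)-\operatorname{Tr}(\sigma\,\delta q\beta).$$

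By Lemma 1, this can be written uniquely as a sum of terms $\operatorname{Tr}(a'\delta v)$ and $\operatorname{Tr}(\sigma a'\delta v)$. Moving an element of $F$ past $\sigma$ produces only a sign and terms of the first kind. So the terms of the second kind represent $-\delta\operatorname{Tr}q\beta$, and $Df=0$ forces $\operatorname{Tr}q\beta=0$.

Assume this, and choose $\alpha,s,t$ as in (6). For $a'\in F$ and $v\in V_0$, the relations (2) give
$$\operatorname{Tr}(\sigma\,\delta[a',v])=(-1)^{|a'|}\operatorname{Tr}(\delta a'\,qv)-\operatorname{Tr}(qa'\,\delta v)=(\delta\iota-L)\operatorname{Tr}(a'\delta v).$$
Hence $\operatorname{Tr}(\sigma\,\delta q\beta)=\delta\iota\alpha-L\alpha$, and
$$Df=\delta(\operatorname{Tr}qa+s+t).$$

Thus $Df=0$ exactly when $\operatorname{Tr}q\beta=0$ and $\operatorname{Tr}qa=-s-t$. This shows that $\mathcal C$ maps onto $\ker(K+S)$. By (i), the kernel of that map is represented by cocycles in $\overline F_\natural$. By (ii), it is $\overline H/KH$. ∎

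## 5. Representations

Fix multiplicities $N=(N_u)$. Antibranes may be included among the objects. Replace each letter $v\in\epsilon_uV\epsilon_w$ by an $N_u\times N_w$ matrix of supercommuting variables $v_{ij}$ with the parity of $v$. Let $\mathcal O_N$ be their power series ring, with $Qv_{ij}=(Qv)_{ij}$. These elements generate an ideal $J_N$. The formal superscheme $\mathcal Z_N$ with ring $\mathcal O_N/J_N$ is the space of extended Maurer–Cartan solutions.

Infinitesimal gauge transformations are the vector fields $[Q,\partial/\partial v_{ij}]$. Their common invariants $I_N\subset\mathcal O(\mathcal Z_N)$ form the ring of functions on the commutative extended moduli space. Equivalently, $I_N$ is the kernel of the derivation
$$\delta Q:\mathcal O(\mathcal Z_N)\to\mathcal O(\mathcal Z_N)\otimes\langle\delta v_{ij}\rangle .$$
For $N\le N'$, setting the extra entries to zero commutes with $\delta$ and $Q$, so it gives a map $I_{N'}\to I_N$. We define the *universal extended moduli space* by the ring $I=\varprojlim I_N$.

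**Theorem 3.** *Matrix traces give an isomorphism $\widehat{\operatorname{Sym}}(\mathcal C)\cong I$. The left side is the free supercommutative algebra on $\mathcal C$, completed by total length.*

*Proof.* By (1), the gauge transformations with $v=\sigma_u$ generate conjugation by $GL_N=\prod GL(N_u)$. Thus $I_N\subset\mathcal O(\mathcal Z_N)^{GL_N}$.

We use the fundamental theorems of matrix invariants [12]. They state that traces identify $\operatorname{Sym}(\overline A_\natural)$ with the invariants of $\mathcal O_N$ in every degree $k\le\min N_u$. Parities affect only the signs with which permutations act on $V^{\otimes k}$, so this holds for super letters. It also holds after adjoining further letters.

The ideal $J_N$ is the image of an equivariant map: take expressions linear in new letters $y_v$, and substitute $Qv$ for $y_v$. Since $GL_N$ is reductive, invariants of the image lift to the source. Modulo degrees above $k$, the invariants in $J_N$ are therefore spanned by products of traces with one factor $\operatorname{tr}(a\,Qv)$. The same argument applies to expressions linear in the $\delta v_{ij}$.

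Take the limit first over $N$ and then over $k$; inverse limits commute. We obtain
$$\varprojlim\mathcal O(\mathcal Z_N)^{GL_N}=\widehat{\operatorname{Sym}}(\overline B_\natural),$$
$$\varprojlim\big(\mathcal O(\mathcal Z_N)\otimes\langle\delta v_{ij}\rangle\big)^{GL_N}=\widehat{\operatorname{Sym}}(\overline B_\natural)\,\widehat\otimes\,\Omega_B .$$
Under these identifications, $I$ is the kernel of the derivation extending $D$. This kernel contains $\widehat{\operatorname{Sym}}(\mathcal C)$.

Write $\overline B_\natural=\mathcal C\oplus P$. The map $D|_P$ is injective, so it has a continuous left inverse. Composing the derivation with this inverse gives the de Rham differential in the variables $P$. By Euler's identity, its kernel is $\widehat{\operatorname{Sym}}(\mathcal C)$. ∎

This is a statement about the limit. At a fixed multiplicity there are relations among traces, and we do not claim that $I\to I_N$ is onto.

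We can now compare with $\mathcal M$. In case (a) of Section 3, $q\operatorname{Tr}\rho^3$ contains the necklace $xy\rho^2$, so $\operatorname{Tr}\rho^3\notin\mathcal C$. Hence $\operatorname{tr}\rho^3$ is not gauge invariant for large $N$. The restriction map from $\mathcal Z_N$ to the matrix points of $\mathcal M$ therefore does not descend to the commutative moduli space, even up to conjugation.

## 6. On the computation of $\mathcal C$

The dual of the normalized Hochschild chain complex of $E$ consists of the necklaces $\alpha-\operatorname{Tr}(\delta\sigma\,\beta)$, with $\alpha\in\Omega$ and $\beta\in F^R$. Its differential is the Lie derivative along $Q$. By (1), this is
$$(\alpha,\beta)\mapsto(L\alpha-\operatorname{Tr}\beta\,\delta c,\ b\alpha-q\beta).$$
By (4), the quotient by the subcomplex $\delta\overline F_\natural$ is quasi-isomorphic to $F_\natural$, and the connecting map is $S$. We obtain Connes' exact sequence
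$$H\xrightarrow{S}\overline H\to HH_*(E)^*\to H\xrightarrow{S}\overline H. \tag{7}$$

### Systems with ghost number

Suppose $E$ is $\mathbb Z$-graded. Give ghost number $1-i$ to a coordinate dual to an operator of degree $i$. Then $q$, $\sigma$ and $c$ have ghost numbers $1$, $1$ and $2$.

**Theorem 4.** *The part of $\mathcal C$ with ghost number $n$ is*
$$\mathcal C^n\cong HH_{n-1}(E)^*\quad(n\ne0),\qquad \mathcal C^0\cong HC_{-1}(E)^*\oplus HC_{-2}(E)^*.$$

*Proof.* Let $e$ be the ghost number derivation. Let $\iota_e$ be the even derivation with $\iota_ev=0$ and $\iota_e\delta v=ev$. On generators one checks that $\iota=\iota_eL-q\iota_e$. If $\beta$ has ghost number $g$, then (6) gives
$$\iota\alpha=(g+2)s+2\operatorname{Tr}(c\beta)-q\iota_e\alpha .$$
Hence $K=-(g+2)S$ on $H^g$, and Theorem 2 becomes
$$0\to\operatorname{coker}(nS:H^{n-2}\to\overline H^n)\to\mathcal C^n\to\ker(nS:H^{n-1}\to\overline H^{n+1})\to0.$$

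For $n\ne0$, compare with (7), in which $HH_{n-1}(E)^*$ has ghost number $n$. For $n=0$ we get $\overline H^0\oplus H^{-1}$. The space $\overline H^n$ is dual to reduced cyclic homology in degree $n-1$. In negative degrees this agrees with ordinary cyclic homology, by the long exact sequence relating them to $HC_*(R)$ [13]. ∎

Take a minimal model for branes which split-generate the derived category of a projective Calabi–Yau manifold $X$. By Morita invariance and the Hodge decomposition [14],
$$HH_m(E)\cong\bigoplus_{i-j=m}H^{i,j}(X),\qquad HC_m(E)\cong\bigoplus_{l\ge0}HH_{m-2l}(E).$$
Therefore
$$\mathcal C^n\cong\bigoplus_{i-j=n-1}H^{i,j}(X)^*\quad(n\ne0),\qquad \mathcal C^0\cong\bigoplus_{j>i}H^{i,j}(X)^*,$$
independently of the chosen generators. For the quintic, the nonzero dimensions are:

| $n$ | $-2$ | $0$ | $1$ | $2$ | $4$ |
|---|---|---|---|---|---|
| $\dim\mathcal C^n$ | $1$ | $102$ | $4$ | $101$ | $1$ |

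The total is $205|4$. The ghost number zero part has the dimension of the intermediate Jacobian.

### Systems without ghost number

In general $K$ is not proportional to $S$. It obeys instead the Leibniz rule of the connection on cyclic homology studied in [15]. We do not need to identify the two operators. The proof below is in the style of the Cartan homotopy formulas of [11, 16].

**Lemma 3.** *$SK-KS=2S^2$.*

*Proof.* Let $\Omega^1$ be the bimodule $F\,\delta V_0\,F$. Define an odd map $h:F\to\Omega^1$ by $h(R+V_0)=0$ and
$$h(aa')=h(a)a'+(-1)^{|a|}a\,h(a')+qa\,\delta a'.$$
The map $Lh+hq$ fails the Leibniz rule on $aa'$ by $2q^2a\,\delta a'=-2[c,a]\delta a'$. Hence $Lh+hq+2c\delta$ is a derivation. It equals $\chi\delta$ for an even bimodule endomorphism $\chi$ of $\Omega^1$.

Lift $\iota$ to $\tilde\iota:\Omega\to F^R$ by $\tilde\iota\operatorname{Tr}(a\,\delta v)=(-1)^{|a|}a\,qv$. Then
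$$\tilde\iota\operatorname{Tr}(a\,\delta g)=(-1)^{|a|}\big(a\,qg-b\operatorname{Tr}(a\,hg)\big), \tag{8}$$
$$\operatorname{Tr}h(b\alpha)=L\alpha-\delta\iota\alpha, \tag{9}$$
$$(q\tilde\iota+\tilde\iota L)\alpha=2(b\alpha)c-b\chi\alpha, \tag{10}$$
$$[L,\chi]\alpha=-\operatorname{Tr}(\tilde\iota\alpha\,\delta c)-\operatorname{Tr}(hc\;b\alpha). \tag{11}$$

Equation (8) follows by induction on the length of $g$. For $g=g_1g_2$, rotating $g_2$ to the front changes $a\,qg_1\,g_2$ by $b\operatorname{Tr}(a\,qg_1\,\delta g_2)$, which accounts for the last term in the rule for $h$.

For the others take $\alpha=\operatorname{Tr}(a\,\delta v)$. Equation (9) is the expansion of $h[a,v]$. By (8), the left side of (10) is $2a\,q^2v-b\operatorname{Tr}(a\,hqv)$, and we substitute $hqv=\chi\delta v-2c\,\delta v$. Equation (11) follows from $[L,\chi]\delta v=-hq^2v=[hc,v]-qv\,\delta c$.

Now take $\beta,\alpha,s,t$ as in (6). Write $s=\operatorname{Tr}\beta_1$, and choose $\alpha_1,s_1,t_1$ for $\beta_1$. The element $\tilde t=2\beta c-\tilde\iota\alpha$ lifts $t$. By (10) and (8),
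$$q\tilde t=\tilde\iota L\alpha+b\chi\alpha=b\alpha',\qquad \alpha'=\alpha_1-\operatorname{Tr}h\beta_1-(-1)^{|\beta|}\operatorname{Tr}(\beta\,hc)+\chi\alpha.$$
The definition of $\chi$, together with (9) and (11), gives
$$L\operatorname{Tr}h\beta_1=\chi\delta s-2\operatorname{Tr}(c\,\delta\beta_1)-L\alpha_1+\delta\iota\alpha_1,$$
$$(-1)^{|\beta|}L\operatorname{Tr}(\beta\,hc)=-\operatorname{Tr}(hc\;q\beta)+\chi\operatorname{Tr}(\beta\,\delta c)-2\operatorname{Tr}(\beta c\,\delta c),$$
$$L\chi\alpha=\chi\delta s+\chi\operatorname{Tr}(\beta\,\delta c)-\operatorname{Tr}(\tilde\iota\alpha\,\delta c)-\operatorname{Tr}(hc\;q\beta).$$
Combining these,
$$L\alpha'-\operatorname{Tr}(\tilde t\,\delta c)=2L\alpha_1+2\operatorname{Tr}(c\,\delta\beta_1)-\delta\iota\alpha_1=\delta(2s_1+t_1).$$
This says that $SK[\beta]=2S^2[\beta]+KS[\beta]$. ∎

**Theorem 5.** *If $r_1=0$ and $HH_*(E)$ is finite-dimensional, then the universal extended moduli space is a finite-dimensional formal affine superspace.*

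*Proof.* Since $r_1=0$, the operators $S$ and $K$ raise the length filtration. So $\overline H$ is a complete $\mathbb C[[S]]$-module. By (7), $\overline H/S\overline H$ is finite-dimensional, and hence $\overline H$ is finitely generated.

By Lemma 3, $K\varphi(S)=\varphi(S)K-2S^2\varphi'(S)$ for every power series $\varphi$. Thus $K$ and $K+S$ preserve the torsion submodule, which is finite-dimensional. On the free quotient $\mathbb C[[S]]^r$, each has the form
$$T=-2S^2\frac{d}{dS}+M(S),$$
with $M$ a matrix of power series.

Such an operator has finite-dimensional kernel and cokernel by Malgrange's formal index theorem [17]. We recall the reason. The kernel of a first order system of rank $r$ has dimension at most $r$. The leading coefficient of $T$ is a nonzero scalar, so $T$ is invertible over the skew field of fractions of the ring of differential operators. Clearing denominators gives $TT'=\ell\cdot1$, with $T'$ a matrix of differential operators and $\ell\ne0$ a scalar one. For some integer $m$, we have $\ell(S^n)=\pi(n)S^{n+m}+\text{higher terms}$, where $\pi$ is a nonzero polynomial. So the images of $\ell$ and $T$ have finite codimension.

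Theorem 2 now shows that $\mathcal C$ is finite-dimensional, and Theorem 3 completes the proof. ∎

As an example, take the point-like brane of the Landau–Ginzburg model $y^k$, with $k\ge2$. Its minimal model has $F=\mathbb C[[y]]$ with $y$ even, $q=0$ and $c=y^k$ [18]. Equation (6) gives
$$Sy^m=-\frac{k}{m+k}\,y^{m+k},\qquad Ky^m=2y^{m+k}.$$
Thus $K+S$ is injective, and
$$I=\mathbb C[[\operatorname{tr}y,\dots,\operatorname{tr}y^{k-1}]].$$
The dimension $k-1$ is the Milnor number of the bulk theory.
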